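# Signed barcodes and meta-diagrams in subcubic output-sensitive time, with tight bounds for any number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clause, Dey, Mémoli and Wang compute the meta-diagram and signed barcode of a simplex-wise bifiltration with $n$ simplices in $O(n^3)$ time. For 1-critical input we give a deterministic algorithm that is never asymptotically slower and is truly subcubic whenever the output is. For output of linear size it runs in matrix multiplication time. For $d$ parameters, we show that the worst-case size of the signed barcode and the worst-case time to compute it are both $\Theta(n^{2d-1})$.

## 1. Introduction

### Setting

Fix a field $\Bbbk$ and an integer $d\ge2$. Time counts field operations and operations on $O(\log n)$-bit words. Fix $\omega\in(2,3)$ such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ time, for example $\omega=2.38$. The notation $\tilde O$ hides powers of $\log n$. For a statement $P$, we write $[P]\in\{0,1\}$ for its truth value.

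A *filtration* is a simplicial complex $K$ with at most $n$ simplices and an order-preserving map $g:K\to\{0,\dots,n\}^d$. Thus our filtrations are 1-critical. For $a\in\mathbb N^d$ put $K_a=\{\sigma:g(\sigma)\le a\}$. The filtration is *simplex-wise* if each unit step in $a$ adds at most one simplex. Equivalently, each $g_i$ takes each positive value at most once.

Fix a degree $p$. For $a\le b$, let $\operatorname{rk}(a,b)$ be the rank of $H_p(K_a;\Bbbk)\to H_p(K_b;\Bbbk)$. By [BOO], there is a unique finitely supported integer function $\nu$ on rectangles $R=\prod_i[\alpha_i,\beta_i)$, with $0\le\alpha_i<\beta_i\le\infty$, such that

$$\operatorname{rk}(a,b)=\sum_R\nu(R)\prod_i[\alpha_i\le a_i][b_i<\beta_i]\qquad(a\le b).\tag{1}$$

This is the *signed barcode*, or minimal rank decomposition by rectangles. Its size is $C=\sum_R|\nu(R)|$.

For $d=2$, the meta-diagram is the same list grouped by first side: $\mathrm{mdgm}(I)=\sum_J\nu(I\times J)\,J$ [CDMW, §4.1]. The meta-rank can be recovered in additional time $O(n^2+C+\text{its size})$ by merging sorted lists in the recurrence

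$$\mathrm{mrk}[s,t]=\mathrm{mdgm}[s,t]+\mathrm{mrk}[s,t+1]+\mathrm{mrk}[s-1,t]-\mathrm{mrk}[s-1,t+1].$$

### Previous results

**Two parameters.** The best previous time bound I know is the $O(n^3)$ of Clause, Dey, Mémoli and Wang [CDMW]. They deduce $C=O(n^3)$, ask whether this is tight, and ask for an extension to $d$ parameters.

Morozov and Patel [MP] give an output-sensitive algorithm for the equivalent birth–death diagram. On our inputs it takes $O(n^3+Cn)$ time. Both bounds are cubic even when $C=O(n)$. Time $O(n^\omega)$ is known for one-parameter barcodes [MMS] and for two-parameter minimal presentations [DLM].

**More parameters.** Botnan, Oppermann and Oudot [BOO] give time $O(n^{2d+\omega})$. There are $\Theta(n^{2d})$ candidate rectangles, and any method that tabulates the rank invariant takes $\Omega(n^{2d})$ time.

**Lower bounds.** A quadratic lower bound for the related rank exact decomposition appears in [BOOS]. Morozov and Patel state that the output can be as large as cubic in their two-parameter setting, which includes multi-critical input.

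### New results

All algorithms are deterministic and need no advance knowledge of $C$.

**Theorem 1.** Let $\bar C=C+n$. The signed barcode and meta-diagram of a simplex-wise bifiltration can be computed in time
$$O\Big(n^\omega\cdot\min\{\bar C/n,\ \bar C^{1/3}\}^{3-\omega}\Big).$$

| Output size | Previous time | Theorem 1 |
|---|---|---|
| $n$ | $n^3$ | $n^\omega$ |
| $n^{3/2}$ | $n^3$ | $n^{(3+\omega)/2}$ |
| $n^2$ | $n^3$ | $n^{2+\omega/3}$ |
| $n^{3-\varepsilon}$, $0<\varepsilon\le1$ | $n^3$ | $n^{3-\varepsilon(3-\omega)/3}$ |
| $n^3$ | $n^3$ | $n^3$ |

**Theorem 2.** For every $d$-parameter filtration:

(a) $C=O(n^{2d-1})$, and the signed barcode can be computed in $O(n^{2d-1})$ time.

(b) If the filtration is simplex-wise, the signed barcode can also be computed in time $\tilde O\big(n^\omega C_*^{\,1-\omega/(2d-1)}\big)$. Here $C_*$ is $n$ plus the total size of the signed barcodes in degrees $0,\dots,p$.

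**Theorem 3.** For every field and every $d\ge2$, there are simplex-wise filtrations of 2-dimensional complexes with at most $n$ simplices whose degree-1 signed barcodes contain $\Omega(n^{2d-1})$ distinct rectangles.

Thus Theorem 2(a) is optimal, and the bound in [CDMW] is tight already for 1-critical input.

**Scope.** The definitions in [CDMW] and [MP] also admit multi-critical filtrations, which are not treated here. If an input is made simplex-wise by breaking ties, the output-sensitive bounds refer to the resulting filtration. Optimality for intermediate values of $C$ is not claimed.

**Method.** We express the rank invariant through the intersection dimensions of $2d$ flags, a type of table studied in [BV]. We subdivide the table recursively while shrinking the linear algebra, in the spirit of Eppstein's offline spanning tree algorithm [E] and Chan's algorithm for Klee's measure problem [Ch]. Cancellation makes it hard to recognize a box that contains no output. Lemma 9 shows that this can be decided from the boundary of the box.

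## 2. Systems of linear forms

For an integer box $B=[l,u]\subset\mathbb Z^k$, put $B^\circ=\prod_i(l_i,u_i]$. A *label* of $B$ is a pair $e=(i,j)$ with $1\le i\le k$ and $l_i<j\le u_i$.

A *system* on $B$ is a vector space $V$ with a linear form $\phi_e$ for each label. Its *table* is $f(x)=\dim V(x)$, where
$$V(x)=\{v\in V:\phi_{i,j}(v)=0\text{ whenever }j>x_i\},\qquad x\in B.$$
Its *size* is the maximum of $\dim V$ and the number of nonzero forms. We store only the nonzero forms.

The restriction of $f$ to a face of $B$ is again a table. To set $x_i=u_i$, discard the forms $\phi_{i,\cdot}$. To set $x_i=l_i$, first pass to their common kernel. For size $m$, this takes $O(m^\omega)$ time.

Write $\Delta_ih(x)=h(x)-h(x-\mathbf e_i)$. For a label $e=(i,j)$, define
$$\chi_e(x)=\Delta_if(x|_{x_i=j}).$$
This equals $1$ if $\phi_e$ is nonzero on $V(x|_{x_i=j})$, and $0$ otherwise. Hence **$\chi_e$ is a nondecreasing $\{0,1\}$-valued function** of the other $k-1$ coordinates.

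For a function $h$ on $[0,N]^k$, extended by zero to negative coordinates, let $\hat h=\Delta_1\cdots\Delta_kh$. This is its Möbius inversion: $h(x)=\sum_{y\le x}\hat h(y)$. We represent $\hat h$ by its nonzero entries and write $\|\hat h\|$ for its $\ell^1$ norm. For a table on $[0,N]^k$,

$$\chi_{i,j}(x)=\sum_{y:\ y_i=j,\ y_t\le x_t\ (t\ne i)}\hat f(y).\tag{2}$$

We use the following theorem of Malaschonok [M]. Every $m\times m$ matrix can be factored in $O(m^\omega)$ time as $A=LEU$, where $L$ and $U$ are invertible lower and upper triangular matrices and $E$ is a partial permutation matrix. The next lemma is a standard consequence; compare [DLM].

**Lemma 4.** Given two sequences of at most $m$ vectors in a space of dimension at most $m$, one can compute in $O(m^\omega)$ time a *common basis*. This is a basis such that every initial segment of either sequence has the same span as a specified subset of the basis.

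*Proof.* Pad with zeros as needed, and factor the matrix whose columns are the first sequence. Since $AU^{-1}=LE$, the columns of $L$ form a basis adapted to that sequence.

Order this basis so that the spans in question are spanned by its final segments. Write the second sequence in these coordinates and factor it as $L'E'U'$. The columns of $L'$ are adapted to the second sequence. They are also adapted to the first, because $L'$ is lower triangular. ∎

For a system on $[0,N]^2$, apply Lemma 4 to its two sequences of forms, in decreasing order of $j$. Every $V(x)$ is spanned by vectors of the dual basis, and each such vector belongs to $V(x)$ for exactly an upper quadrant of points $x$. Therefore $\hat f\ge0$ and $\|\hat f\|=\dim V$. Moreover, $\hat f$ is computable in $O(m^\omega)$ time.

For general $k\ge2$, apply this with $x_3,\dots,x_k$ fixed. Each further difference at most doubles the norm, so

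$$\|\hat f\|\le(2N+2)^{k-2}\dim V.\tag{3}$$

### From filtrations to systems

Consider a simplex-wise filtration, and let $N$ be the least power of two with $N\ge n$. Let $z_q(a)$ be the dimension of the $q$-cycles of $K_a$. For all $a,b\in\mathbb N^d$, define
$$f(a,b)=\dim\{(p+1)\text{-chains of }K_b\text{ whose boundary is supported in }K_a\}.$$
Then $f(a,b)-z_{p+1}(b)=\dim(Z_p(K_a)\cap B_p(K_b))$, the birth–death function used in [MP]. Hence

$$\operatorname{rk}(a,b)=z_p(a)+z_{p+1}(b)-f(a,b)\qquad(a\le b).\tag{4}$$

**Lemma 5.**

(a) The three functions on the right of (4) are tables of systems on $[0,N]^{2d}$ of size $O(n)$, constructible in $O(n^\omega)$ time.

(b) Let $S=\|\hat f\|+\|\hat z_p\|+\|\hat z_{p+1}\|$. Then $C\le2^dS$, and $\nu$ can be computed from the three inversions in $O(n+S)$ time.

(c) $\|\hat f\|\le\|\hat z_p\|+\|\hat z_{p+1}\|+2^dC$.

*Proof.* (a) For $f$, let $V$ be the space of $(p+1)$-chains of $K$. For $i\le d$, let $\phi_{i,j}(v)$ be the coefficient in $\partial v$ of the $p$-simplex with $g_i=j$. Let $\phi_{d+i,j}(v)$ be the coefficient in $v$ of the $(p+1)$-simplex with $g_i=j$. Use the zero form if there is no such simplex. For $z_q$, use coefficient forms on $Z_q(K)$, with zero forms in the unused coordinates.

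(b) By (4), $\operatorname{rk}$ is a signed sum of at most $S$ orthant functions $[\alpha\le a][\beta\le b]$. Each equals
$$\prod_i\big([\alpha_i\le a_i]-[\alpha_i\le a_i][b_i<\beta_i]\big).$$
On the domain $a\le b$, each of the $2^d$ terms of this product is either zero or, up to sign, a rectangle term as in (1). Collect equal rectangles by radix sort. By uniqueness, the result is $\nu$.

(c) The boundary of a chain of $K_b$ lies in $K_b$, so $f(a,b)=f(a\wedge b,b)$. Apply (4) and (1) at $(a\wedge b,b)$. An orthant term of $z_p$ becomes $[\alpha\le a][\alpha\le b]$. A rectangle term becomes
$$\prod_i[\alpha_i\le a_i]\big([\alpha_i\le b_i]-[\beta_i\le b_i]\big),$$
which is a signed sum of at most $2^d$ orthant functions. Orthant expansions are unique, so the bound follows. ∎

**Breaking ties.** Given any filtration, order its simplices in coordinate $i$ by $g_i$, then by dimension, then arbitrarily. The positions in these orders define a simplex-wise filtration $K'$. We have $K_a=K'_{\pi(a)}$, where $\pi(a)_i=\#\{\sigma:g_i(\sigma)\le a_i\}$.

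The preimage of a rectangle under $\pi$ is a rectangle or empty. So the signed barcode of $K$ is obtained from that of $K'$ in linear time. It has no greater size and no more distinct rectangles.

## 3. Shrinking a system

Call a label $e$ of a box $B$ *flat on $B$* if $\chi_e|_B$ depends on at most one coordinate, and *bent* otherwise. For a flat label, $\chi_e|_B$ is $0$, $1$, or a single threshold function $[x_{i'}\ge j']$.

**Lemma 6.** Given a system of size $m$ and a sub-box $B=[l,u]$, one can do the following in $O(m^\omega)$ time.

1. Determine which labels of $B$ with nonzero forms are flat on $B$, and find their functions $\chi_e|_B$.
2. Construct a system on $B$ in which all flat labels have zero forms and all bent labels keep their functions $\chi_e|_B$. Its size is the number of bent labels.

*Proof.* Replace $V$ by $V(u)$ and discard the labels that are not labels of $B$. This preserves the table on $B$. Put
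$$X^i_t=\operatorname{span}\{\phi_{i,j}:j>t\}.$$
Then $V(x)$ is the annihilator of $\sum_iX^i_{x_i}$.

*Finding the flat labels.* For each $i\ne i'$, consider the two 2-dimensional faces on which the remaining coordinates are all minimal or all maximal. On each face, Lemma 4 gives every $\chi_{i,j}$ as a step function of $x_{i'}$. By monotonicity, $\chi_{i,j}|_B$ depends only on $x_{i'}$ exactly when these two step functions agree. This proves part 1.

*Removing one flat label.* Let $e=(i,j)$ be flat with $\chi_e\not\equiv0$. In particular, $\phi_e\notin X^i_j$. We choose a form $\psi_e\in\Bbbk^\times\phi_e+X^i_j$ as follows.

- If $\chi_e\equiv1$, take $\psi_e=\phi_e$.
- Otherwise $\chi_e=[x_{i'}\ge j']$ for a label $e'=(i',j')$ of $B$. Evaluating at $x_{i'}=j'-1$, with the remaining coordinates maximal, gives $\phi_e\in X^i_j+X^{i'}_{j'-1}$. In a common basis for the flags $X^i$ and $X^{i'}$, let $\psi_e$ be the basis vector in $X^i_{j-1}\setminus X^i_j$. It lies in $X^i_j+X^{i'}_{j'-1}$, and both summands are spanned by basis vectors. Hence $\psi_e\in X^{i'}_{j'-1}$.

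In both cases,

$$\psi_e|_{V(x)}\ne0\iff x_i\ge j\ \text{ and }\ \chi_e(x)=1.\tag{5}$$

Indeed, if $x_i<j$, then $\psi_e\in X^i_{x_i}$. If $\chi_e(x)=0$, then $\psi_e\in X^{i'}_{x_{i'}}$. Otherwise $V(x)$ contains $V(x|_{x_i=j})$, on which $\psi_e$ is a nonzero multiple of the nonzero form $\phi_e$.

By (5), replacing $V$ by $\ker\psi_e$ subtracts $[x_i\ge j]\chi_e(x)$ from the table. In the first case, $\chi_e$ becomes zero and no other label function changes.

In the second case, before the replacement we have $\Delta_i\Delta_{i'}f=1$ whenever $(x_i,x_{i'})=(j,j')$. Monotonicity forces $\chi_{e'}=[x_i\ge j]$. So $e'$ is also flat, and these labels come in disjoint pairs $\{e,e'\}$. The replacement makes $\chi_e$ and $\chi_{e'}$ zero and changes no other label function.

*Removing all flat labels.* Choose one form $\psi_e$ for each pair and for each label with $\chi_e\equiv1$. This needs only one common basis for each pair of coordinates.

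The proof of (5) uses only the function $\chi_e$ and the stated membership relations for $\psi_e$. These survive restriction to the kernels of the other chosen forms. By induction, passing to the common kernel of all chosen forms makes every flat function zero and preserves every bent function. This is a single kernel computation.

For a flat label, $\chi_{i,j}(u)=0$ now says that $\phi_{i,j}\in X^i_j$. By downward induction on $t$, setting all these forms to zero changes no $X^i_t$.

Finally, replace $V$ by $V/V(l)$. This changes the table by a constant and makes $\dim V$ at most the number of remaining forms. ∎

## 4. The recursion and the worst-case bound

Let $k\ge3$ be constant and $N$ a power of two. Consider a system of size $m=O(N)$ on $[0,N]^k$, with table $f$. Repeated halving gives a tree of *dyadic cubes*. For such a cube $B$ of side $s$, let $m(B)\le ks$ be the number of labels bent on $B$ in the input system.

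Apply Lemma 6 to the root and store the result. To *split* a cube, apply Lemma 6 to its stored system once for each of its $2^k$ children.

Flat labels stay flat on sub-boxes. By induction, the system stored at $B$ has size $m(B)$ and has the original function $\chi_e|_B$ for every bent label. Splitting a cube with $m(B)>0$ therefore costs

$$O(m(B)^\omega)=O\big(m(B)\,s^{\omega-1}\big).\tag{6}$$

On $B^\circ$ we have $\hat f(x)=\Delta_2\cdots\Delta_k\chi_{1,x_1}(x)$. This vanishes if $(1,x_1)$ is flat, since $k-1\ge2$. Thus the $k$-fold mixed difference of the stored table equals $\hat f$ on $B^\circ$. In particular, cubes with $m(B)=0$ can be discarded. At a unit cube, the single value of $\hat f$ is found in constant time.

**Lemma 7.** The sum of $m(B)$ over the dyadic cubes of side $s$ is at most $(k-1)\,m\,(N/s)^{k-2}$.

*Proof.* Fix a label $e$ with a nonzero form. The cubes having $e$ as a label form a $(k-1)$-dimensional array of side $N/s$. This array is covered by at most $(k-1)(N/s)^{k-2}$ diagonals in direction $(1,\dots,1)$.

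In these $k-1$ coordinates, the top corner of a cube is the bottom corner of the next cube on its diagonal. So the nondecreasing $\{0,1\}$-valued function $\chi_e$ is nonconstant on at most one cube per diagonal. ∎

**Lemma 8.** The nonzero values of $\hat f$ on $(0,N]^k$ can be listed, in depth-first order, in time $O(mN^{\omega-1})$ if $k=3$ and $O(mN^{k-2})$ if $k\ge4$.

*Proof.* Split every non-unit cube with $m(B)>0$. By (6) and Lemma 7, the total cost is
$$O\Big(m^\omega+mN^{k-2}\sum_{s=1,2,4,\dots,N}s^{\omega-k+1}\Big).$$
The exponent of $s$ is positive for $k=3$ and negative for $k\ge4$. ∎

The values of $\hat f$ at points with zero coordinates are the mixed differences of $f$ on the faces through the origin. They are found by the same lemma in fewer variables, or by Lemma 4 for faces of dimension at most two.

**Proof of Theorem 2(a).** Break ties. Apply (3) and Lemma 8, with $k=2d$, to the three systems of Lemma 5. Then apply Lemma 5(b). ∎

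## 5. A test for empty boxes, and the proof of Theorem 1

**Lemma 9.** Let $\chi$ be a nondecreasing $\{0,1\}$-valued function on a box $B=[l,u]$ of dimension $D\ge1$. Put $\mu=\Delta_1\cdots\Delta_D\chi$ on $B^\circ$. If $\mu$ sums to zero along every axis-parallel line of $B^\circ$, then $\mu=0$.

*Proof.* Fix $y\in B$. Applying the hypothesis in one coordinate at a time gives
$$\sum_{x\in\prod_i(l_i,y_i]}\mu(x)=(-1)^D\sum_{x\in\prod_i(y_i,u_i]}\mu(x).$$
If $\chi(y)=0$, then $\chi$ is constant on $[l,y]$, so the left side is zero. If $\chi(y)=1$, then $\chi$ is constant on $[y,u]$, so the right side is zero. Thus all prefix sums of $\mu$ vanish, and $\mu=0$. ∎

**Corollary 10.** Let $k=4$, and let $B$ be a dyadic cube of side $s$ with $m(B)>0$. From its stored system, one can decide in $O(m(B)s^{\omega-1})$ time whether $\hat f$ vanishes on $B^\circ$.

*Proof.* Apply Lemma 9 to each $\chi_{1,j}$. It shows that $\hat f$ vanishes on $B^\circ$ exactly when all its line sums in directions $i=2,3,4$ vanish.

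The line sums in direction $i$ telescope. They equal the triple mixed difference of the stored table on the facet $x_i=u_i$, minus that on the facet $x_i=l_i$. Each of these six facets carries a three-variable system of size at most $m(B)\le4s$. Compute their mixed differences by Lemma 8 and compare the ordered lists. ∎

**Proof of Theorem 1.** The inversions $\hat z_p$ and $\hat z_{p+1}$ involve only two variables. They have norm at most $n$ and are computed in $O(n^\omega)$ time.

Put $c=N+\|\hat f\|$. Lemma 5(c) gives $c=O(\bar C)$, and (3) gives $c=O(N^3)$.

Compute $\hat f$ as follows.

1. Find its values at points with a zero coordinate. These lie on faces of dimension at most three, so this takes $O(N^\omega)$ time.
2. Traverse the dyadic tree. Discard a cube $B$ if $m(B)=0$ or if Corollary 10 shows that $\hat f$ vanishes on $B^\circ$. Otherwise split it, or output its value if it is a unit cube.

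Let $W_s$ be the sum of $m(B)$ over the visited cubes of side $s$. The running time is $O(N^\omega+\sum_sW_ss^{\omega-1})$. We bound $W_s$ in three ways.

*First,* $W_s=O(N^3/s^2)$ by Lemma 7.

*Second,* $W_s=O(cs)$. The sets $B^\circ$ at one level are disjoint, so at most $c$ cubes are split at each level. Hence at most $16c$ are visited at each level, and each has $m(B)\le4s$.

*Third,* $W_s=O(cN/s)$. Suppose $e=(i,j)$ is bent on $B$. Then some mixed difference $\Delta_{i'}\Delta_{i''}\chi_e(x)$, taken within $B$, is nonzero, with $i,i',i''$ distinct. Otherwise $\chi_e|_B$ would be a sum of one-variable functions. Since it takes only the values $0$ and $1$, at most one summand could be nonconstant, and $e$ would be flat.

By (2), some $y\in\operatorname{supp}\hat f$ therefore satisfies
$$y_i=j,\qquad y_{i'}\in(l_{i'},u_{i'}],\qquad y_{i''}\in(l_{i''},u_{i''}].$$
The data $(y,i,i',i'')$ determine $e$ and three of the four intervals defining $B$. There are $N/s$ choices for the fourth. This proves the third bound.

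The cost at side $s$ is thus
$$O\big(\min\{N^3s^{\omega-3},\ cs^\omega,\ cNs^{\omega-2}\}\big).$$
Put $t=\min\{c/N,c^{1/3}\}$. For $s\ge N/t$, the first terms form a decreasing geometric series with sum $O(N^\omega t^{3-\omega})$.

For $s<N/t$, use the second term if $c=t^3$, and the third if $c=Nt$. In either case we get an increasing geometric series, again with sum $O(N^\omega t^{3-\omega})$.

Finally, Lemma 5(b) and radix sort produce the signed barcode and meta-diagram in $O(c)$ time. This is within the bound because $t=O(N)$. ∎

## 6. Output sensitivity in more parameters

Let $k=2d$, and consider a system of size $O(N)$ on $[0,N]^k$.

**Lemma 11.** Any adaptive sequence of $Q\ge1$ queries for values $\chi_e(x)$ can be answered in total time $O(N^\omega Q^{1-\omega/(k-1)}+Q\log^2N)$.

*Proof.* Descend through dyadic cubes that contain $x$ and have $e$ as a label. Split each cube the first time this is needed, and keep the results. Stop when $e$ becomes flat, in which case Lemma 6(1) has recorded its function, or at a unit cube.

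At most $Q$ cubes are split at each level. By (6) and Lemma 7, the splits at side $s$ cost
$$O\big(\min\{Qs^\omega,\ N^{k-1}s^{\omega-k+1}\}\big).$$
Sum the two geometric series on either side of $s=N/Q^{1/(k-1)}$. Navigation takes $O(\log^2N)$ time per query. ∎

**Lemma 12.** Let $D$ be constant and let $\chi:[0,N]^D\to\{0,1\}$ be nondecreasing. Then $\hat\chi$ can be computed with $\tilde O(1+\|\hat\chi\|)$ evaluations of $\chi$ and as much additional time.

*Proof.* Extend $\chi$ to $\mathbb Z^D$ by $\chi(x)=\sum_{y\le x}\hat\chi(y)$. The extension is nondecreasing and $\{0,1\}$-valued, and each value needs at most one query.

For $\lambda\in\{0,\dots,\log_2(2N)\}^D$, divide $\{0,\dots,2N-1\}^D$ into *$\lambda$-cells* by cutting coordinate $i$ into $2^{\lambda_i}$ equal intervals. The *weight* of a cell is the sum of $\hat\chi$ over it. It is an alternating sum of $2^D$ values of $\chi$. For each $\lambda$, at most $\|\hat\chi\|$ cells have nonzero weight.

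We list these cells by induction on $\sum_i\lambda_i$. For $\lambda=0$ there is only one cell. Otherwise let $I=\{i:\lambda_i>0\}$. Group the $\lambda$-cells into blocks of $2^{|I|}$ by undoing the last halving in each coordinate of $I$.

The weights in a block are the mixed differences of a nondecreasing $\{0,1\}$-valued function on a $3\times\dots\times3$ grid. This function is obtained by restricting $\chi$ to the block's cut points in the coordinates of $I$ and setting the other coordinates to $N$. The line sums of these weights are weights of $(\lambda-\mathbf e_i)$-cells with $i\in I$, whose nonzero values are already listed.

By Lemma 9, only blocks containing one of these listed cells need to be evaluated. There are at most $D\|\hat\chi\|$ such blocks. There are $O(\log^DN)$ choices of $\lambda$, and the finest gives $\hat\chi$. ∎

**Proof of Theorem 2(b).** Apply Lemma 12, with $D=k-1$, to every $\chi_e$, and answer the queries by Lemma 11. By (2), this finds $\hat f$ everywhere except the origin, where it equals $\dim V(0)$.

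With $c=N+\|\hat f\|=O(N^{k-1})$, there are $\tilde O(c)$ queries in total. So the time is $\tilde O(N^\omega c^{1-\omega/(k-1)})$.

It remains to show that the three inversions in Lemma 5 have norm $O(C_*)$. Let $n_q(a)$ be the number of $q$-simplices of $K_a$. Then $z_0=n_0$, and
$$z_q(a)=n_q(a)-z_{q-1}(a)+\dim H_{q-1}(K_a).$$
By (1) at $a=b$, the inversion of the last term has norm at most $2^d$ times the size of the signed barcode in degree $q-1$. Summing over degrees gives $\|\hat z_q\|\le2^dC_*$ for $q\le p+1$. Lemma 5(c) then bounds $\|\hat f\|$. ∎

## 7. The lower bound

We need flags that are close to general position and can be encoded with only $O(N)$ simplices. Encoding a dense random matrix entry by entry would take too many. Instead we use linear-size hashing, following [IKOS, DI], with Spielman's code recursion [S]. We include a proof of the statement needed.

An *addition circuit* is a sequence of nodes, each of which is an input, zero, or the sum of two earlier nodes.

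**Lemma 13.** Fix a prime $\ell$. For every power of two $N$, there is a random matrix $A\in\mathbb F_\ell^{N\times N}$ such that:

- $Av$ is uniformly distributed for every $v\ne0$;
- every realization is computed by an addition circuit with $O(N)$ nodes.

*Proof.* Write $\operatorname{wt}$ for Hamming weight, and put $\delta=2^{-12}$.

*Step 1: a sparse matrix.* For $N\ge2$, there is an $(N/2)\times N$ zero-one matrix $H_N$, with at most eight ones per column, such that
$$\operatorname{wt}(H_Nv)\ge2\operatorname{wt}(v)\quad\text{whenever }\operatorname{wt}(v)\le\delta N.$$

To see this, let each column pick eight rows independently at random. For $1\le t\le\delta N$, the probability that some $t$ columns pick fewer than $5t$ distinct rows is at most
$$\binom Nt2^{8t}(16t/N)^{3t}\le(3/16)^t.$$
These probabilities sum to less than one. If $8t$ picks cover at least $5t$ rows, then at least $2t$ rows are picked exactly once. This gives the weight bound.

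*Step 2: a code.* Define $G_N:\mathbb F_\ell^N\to\mathbb F_\ell^{4N}$ by $G_1v=(v,v,v,v)$ and
$$G_Nv=(v,\ w,\ H_{2N}w),\qquad w=G_{N/2}H_Nv.$$
This map has a circuit of size $O(N)$.

We claim that $\operatorname{wt}(G_Nv)>\delta N$ for $v\ne0$. This is clear unless $\operatorname{wt}(v)\le\delta N$. In that case $H_Nv\ne0$, so $\operatorname{wt}(w)>\delta N/2$ by induction. By Step 1, either $w$ or $H_{2N}w$ has weight greater than $\delta N$.

*Step 3: blocks.* Form $N$ blocks, each consisting of $b$ independently chosen random coordinates of the code. For a fixed support of size greater than $\delta N$, the probability that at least half the blocks miss it is at most $2^N(1-\delta/4)^{bN/2}$. There are at most $2^{4N}$ supports.

So, for a large constant $b$, we can fix block maps $E_1,\dots,E_N:\mathbb F_\ell^N\to\mathbb F_\ell^b$ such that every $v\ne0$ has $E_tv\ne0$ for more than half the indices $t$.

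*Step 4: randomization.* Let $R_1,\dots,R_N$ be independent uniform $b\times b$ matrices, and put
$$A=\sum_tE_t^{\mathsf T}R_tE_t.$$
For nonzero $u$ and $v$, some $t$ has both $E_tu\ne0$ and $E_tv\ne0$. Hence $u^{\mathsf T}Av$ is uniform in $\mathbb F_\ell$. Every nontrivial character of $Av$ therefore has mean zero, so $Av$ is uniform.

Reversing a linear circuit computes its transpose, with size of the same order. Multiplication by a scalar takes at most $\ell$ additions. So $A$ has a circuit of size $O(N)$. ∎

**Proof of Theorem 3.** Put $k=2d$ and $L=2^{k+1}$, and let $N\ge L$ be a power of two. Let $\ell=\operatorname{char}\Bbbk$ if this is positive, and $\ell=2$ otherwise.

*Many nonzero mixed differences.* Take $k$ independent circuits from Lemma 13 on the same $N$ inputs, and interpret their additions over $\mathbb Z$. Let $w_{i,j}\in\mathbb Z^N$ be the coefficient vector of output $j$ of circuit $i$. For $x\in[0,N]^k$, put $|x|=\sum_ix_i$ and
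$$r(x)=\operatorname{rank}_\Bbbk\{w_{i,j}:j\le x_i\},\qquad\varepsilon(x)=\min(|x|,N)-r(x)\ge0.$$

The rank of these rows modulo $\ell$ is at most $r(x)$. Counting the vectors in their kernel modulo $\ell$ gives
$$\mathbb E\,\ell^{N-r(x)}\le1+(\ell^N-1)\ell^{-|x|}\le2\ell^{N-\min(|x|,N)}.$$
So $\mathbb E\,\ell^{\varepsilon(x)}\le2$. Since $\ell^t\ge1+t$ for integers $t\ge0$, we get $\mathbb E\,\varepsilon(x)\le1$.

Consider the cubes of side $L$ whose bottom corner $x$ lies in $(L\mathbb N)^k$ and satisfies $|x|=N-L$. They lie in $[0,N]^k$, and their half-open versions are disjoint. Their number is
$$\binom{N/L+k-2}{k-1}=\Omega(N^{k-1}).$$

On each such cube, $\min(|\cdot|,N)$ equals $N-L$ at the bottom corner and $N$ at all other corners. Its alternating sum over the corners is therefore $\pm L$. By Markov's inequality, with probability at least $1/2$ the sum of $\varepsilon$ over the $2^k$ corners is less than $L$. In that case the alternating sum of $r$ is nonzero.

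Fix circuits for which this happens on at least half the cubes, and call those cubes *good*.

*The complex.* We may assume that the outputs are distinct nodes. Take a bouquet of triangular loops $\gamma_h$, one for each circuit node $h$. For each addition $h=h'+h''$, attach a disc along $\gamma_{h'}\gamma_{h''}\gamma_h^{-1}$. For a zero node $h$, attach a disc along $\gamma_h$.

Each disc can be triangulated with $O(1)$ simplices: join its attaching path to a new polygon by a triangulated collar, and cone off that polygon.

The resulting simplicial complex $X$ has $O(N)$ simplices. The input loops form a basis of $H_1(X;\Bbbk)\cong\Bbbk^N$, and the output loop $\gamma_{i,j}$ represents $w_{i,j}$.

*The filtration.* Put $o=(N+1,\dots,N+1)\in\mathbb N^d$. Assign grades as follows, for $1\le i\le d$ and $1\le j\le N$.

- The base vertex has grade $0$.
- The other simplices of $\gamma_{i,j}$ have grade $j\mathbf e_i$.
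- The rest of $X$ has grade $o$.
- A new cone on $\gamma_{d+i,j}$ is added at grade $o+j\mathbf e_i$.

For $x,y\in[0,N]^d$, the complex $K_x$ is the bouquet of the loops $\gamma_{i,j}$ with $i\le d$ and $j\le x_i$. The group $H_1(K_{o+y})$ is $\Bbbk^N$ modulo the vectors $w_{d+i,j}$ with $j\le y_i$. Hence
$$\operatorname{rk}(x,o+y)=r(x,y)-r(0,y).$$

Take the alternating sum over the corners of a good cube $B$. The term $r(0,y)$ cancels, so the sum is nonzero. A rectangle in (1) contributes to this sum only if $(\alpha,\beta-o)\in B^\circ$. Different good cubes therefore give different rectangles in the support of $\nu$.

We obtain $\Omega(N^{2d-1})$ distinct rectangles from $O(N)$ simplices. Breaking ties makes the filtration simplex-wise without decreasing this number. Taking $N=\Theta(n)$ completes the proof. ∎

## References

- **[BOO]** M. B. Botnan, S. Oppermann, S. Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. *Found. Comput. Math.* 25 (2025). arXiv:2107.06800.
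- **[BOOS]** M. B. Botnan, S. Oppermann, S. Oudot, L. Scoccola. On the bottleneck stability of rank decompositions of multi-parameter persistence modules. *Adv. Math.* 451 (2024).
- **[BV]** S. Billey, R. Vakil. Intersections of Schubert varieties and other permutation array schemes. arXiv:math/0502468.
- **[CDMW]** N. Clause, T. K. Dey, F. Mémoli, B. Wang. Meta-diagrams for 2-parameter persistence. SoCG 2023. arXiv:2303.08270.
- **[Ch]** T. M. Chan. Klee's measure problem made easy. FOCS 2013.
- **[DI]** E. Druk, Y. Ishai. Linear-time encodable codes meeting the Gilbert–Varshamov bound and their cryptographic applications. ITCS 2014.
- **[DLM]** T. K. Dey, M. Lavrenko, S. Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934.
- **[E]** D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. *J. Algorithms* 17 (1994).
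- **[IKOS]** Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Cryptography with constant computational overhead. STOC 2008.
- **[M]** G. Malaschonok. Fast generalized Bruhat decomposition. CASC 2010. arXiv:1702.07242, Theorems 1 and 2.
- **[MMS]** N. Milosavljević, D. Morozov, P. Škraba. Zigzag persistent homology in matrix multiplication time. SoCG 2011.
- **[MP]** D. Morozov, A. Patel. Output-sensitive computation of generalized persistence diagrams for 2-filtrations. arXiv:2112.03980.
- **[S]** D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inform. Theory* 42 (1996).
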